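\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\par\vspace{4mm}\noindent\textbf{#1}}
\title{Admissible weights for Dirichlet perpetuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
Let $X\sim\D(a_0,\ldots,a_d)$ and $a=\sum_{i=0}^da_i$. Call a random variable $Y\in(0,1]$ admissible if $X\sim(1-Y)X+YB$ for some $B$, with $X,Y,B$ independent. We prove that $Y\sim\beta(c,a)$ is admissible if and only if $c$ is an integer or $c>d$, and we express the law of $B$ through a random walk in $\mathbb{R}^4$. This answers a question of Hitczenko and Letac. We then make no assumption on the law of $Y$, and find all admissible $Y$ when $X$ is a Dirichlet process whose parameter has mass $a$ and infinite support. Besides $Y=1$ and the known laws $\beta(k,a)$ with $k$ an integer, there is exactly one more family. Its densities are proportional to $y^{k-1}(2-y)(1-y)^{a-1}$ with $k$ even.
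\end{abstract}

\section{Introduction}
In [8], Hitczenko and Letac study the perpetuity equation
\begin{equation}\label{PERP}
X\sim(1-Y)X+YB,\qquad X,\ Y,\ B\ \textrm{independent},
\end{equation}
where $X$ has the Dirichlet distribution $\D(a_0,\ldots,a_d)$. Write $a=a_0+\cdots+a_d$. Their main result, Theorem 4.1 of [8], is that for each positive integer $k$ equation (\ref{PERP}) holds when $Y\sim\beta(k,a)$ and $B$ has a certain law $\mathcal{B}_k(a_0,\ldots,a_d)$, which they call quasi Bernoulli. Their Section 5 carries this over to Dirichlet processes. The case $k=1$ is Sethuraman's identity [13]. For general $k$ the identity had also been obtained, in terms of P\'olya sequences, by Favaro and Walker [5] (see also [4]).

Hitczenko and Letac ask whether $k$ can be replaced by a real number $c>0$. They find the answer when $a_0=\cdots=a_d=1$ and leave the other parameters open, even for $d=1$. We settle this question first. We then turn to the question behind it: which laws of $Y$, beta or not, can occur in (\ref{PERP})?

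We use the following notation. Let $d\geq1$, and let $E_{d+1}$ be the tetrahedron whose vertices are the vectors $e_0,\ldots,e_d$ of the canonical basis of $\mathbb{R}^{d+1}$. For positive $a_0,\ldots,a_d$ the law $\D(a_0,\ldots,a_d)$ on $E_{d+1}$ has density proportional to $\prod x_i^{a_i-1}$. The law $\beta(c,b)$ on $(0,1)$ has density proportional to $y^{c-1}(1-y)^{b-1}$. If $\alpha$ is a measure of mass $a\in(0,\infty)$ on a measurable space $\Omega$, then $\D(\alpha)$ is the law of the Dirichlet process with parameter $\alpha$. We say that $\alpha$ has \emph{infinite support} if it charges infinitely many disjoint sets. Finally, $(c)_n=c(c+1)\cdots(c+n-1)$ and $[c]_n=c(c-1)\cdots(c-n+1)$.

A random variable $Y\in(0,1]$, or its law, is called \emph{admissible} for $\D(a_0,\ldots,a_d)$ if (\ref{PERP}) holds for some $B$ valued in $E_{d+1}$. Admissibility for $\D(\alpha)$ is defined in the same way, with $B$ a random probability on $\Omega$. Nothing is lost by excluding the value $Y=0$, since conditioning on $Y>0$ does not affect the validity of (\ref{PERP}).

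\head{Theorem 1.1:} Let $a_0,\ldots,a_d$ and $c$ be positive numbers and let $a=a_0+\cdots+a_d$. Then $\beta(c,a)$ is admissible for $\D(a_0,\ldots,a_d)$ if and only if $c$ is an integer or $c>d$.

\vspace{4mm}\noindent The law of $B$ is given in Theorem 3.1. For the second result we introduce the mixture
\begin{equation}\label{MIX}
\beta^*(k,a)=\frac{a+k}{2a+k}\,\beta(k,a)+\frac{a}{2a+k}\,\beta(k,a+1),
\end{equation}
whose density on $(0,1)$ is
$$\frac{(a)_{k+1}}{(2a+k)(k-1)!}\;y^{k-1}(2-y)(1-y)^{a-1}.$$

\head{Theorem 1.2:} Let $a>0$ and let $Y$ be any random variable valued in $(0,1]$. The following statements are equivalent.
\begin{enumerate}
\item Either $Y=1$ almost surely, or $Y\sim\beta(k,a)$ for a positive integer $k$, or $Y\sim\beta^*(k,a)$ for a positive even integer $k$.
\item $Y$ is admissible for $\D(\alpha)$ for every $\alpha$ of mass $a$.
\item $Y$ is admissible for $\D(\alpha)$ for some $\alpha$ of mass $a$ with infinite support.
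\item For arbitrarily large $d$, there exist positive $a_0,\ldots,a_d$ with sum $a$ such that $Y$ is admissible for $\D(a_0,\ldots,a_d)$.
\end{enumerate}

\head{Comments.} In particular, when $\alpha$ has infinite support, $\beta(c,b)$ is admissible only if $b=a$ and $c$ is an integer. To our knowledge the perpetuities attached to $\beta^*(k,a)$ are new, even for $d=1$. Here is the simplest one. If
$$X\sim\beta(\tfrac12,\tfrac12),\qquad Y\sim\tfrac32\,y(2-y)\one_{(0,1)}(y)dy,\qquad B\sim\tfrac5{12}(\delta_0+\delta_1)+\tfrac16\one_{(0,1)}(b)db,$$
then (\ref{PERP}) holds. This is a companion to the arcsine identity of Ambrus, Kevei and V\'igh [1] which motivated [8].

Related characterizations are known when $B$ is a single atom: see Last [9] for size-biased sampling, and Gnedin and Pitman [7] for the deletion of one block of a random partition. In Theorem 1.2 nothing is assumed about $B$. Other random affine maps with beta fixed points are studied by McKinlay [10].

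Section 2 recalls the $T_c$ transform of [8], and Section 3 proves Theorem 1.1. Section 4 constructs the variable $B$ which goes with $\beta^*(k,a)$. The converse part of Theorem 1.2 takes two sections. In Section 5 we show that $B$ has a finite number of atoms and that the generating function of this number is entire. In Section 6 we identify this function. Section 7 gives an application to Markov chains and stick breaking.

\section{The $T_c$ transform and the perpetuity equation}
For $f\in(0,\infty)^{d+1}$, for $c>0$ and for a random variable $Z$ of $E_{d+1}$, set
$$T_c(Z)(f)=\E(\<f,Z\>^{-c}),$$
where $\<f,x\>=\sum f_ix_i$. We also set
$$H=-\sum_{i=0}^d\frac{\partial}{\partial f_i},\qquad F(f)=\prod_{i=0}^df_i^{-a_i}.$$
The next statement is taken from Theorem 2.1 of [8].

\head{Theorem 2.1:}
\begin{enumerate}
\item For each $c>0$ the function $T_c(Z)$ determines the law of $Z$.
\item $H^kT_c(Z)=(c)_kT_{c+k}(Z)$ for $k=0,1,\ldots$
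\item If $X\sim\D(a_0,\ldots,a_d)$ then $T_a(X)=F$.
\item If $Z_1,\ldots,Z_l\in E_{d+1}$ and $W\sim\D(b_1,\ldots,b_l)$ are independent, then
\begin{equation}\label{PROD}
T_{b_1+\cdots+b_l}(W_1Z_1+\cdots+W_lZ_l)=T_{b_1}(Z_1)\cdots T_{b_l}(Z_l).
\end{equation}
\end{enumerate}

\noindent We combine it with the Euler transformation of Dirichlet averages (Carlson [2]), whose short proof is included.

\head{Proposition 2.2:} Let $X\sim\D(a_0,\ldots,a_d)$ and $Y\sim\beta(c,a)$. Then (\ref{PERP}) holds if and only if for all $f\in(0,\infty)^{d+1}$
\begin{equation}\label{TARGET}
T_c(B)(f)=\E\left(\Big(\sum_{i=0}^d\frac{X_i}{f_i}\Big)^c\right).
\end{equation}

\head{Proof:} By Theorem 2.1, equation (\ref{PERP}) is equivalent to $T_{a+c}(X)=F\,T_c(B)$. Consider
$$\frac{\Gamma(a)}{\Gamma(a+c)}\int_{(0,\infty)^{d+1}}e^{-\<f,v\>}(v_0+\cdots+v_d)^c\prod_{i=0}^d\frac{v_i^{a_i-1}}{\Gamma(a_i)}\,dv.$$
The substitution $v_i=\rho x_i$, with $\rho>0$ and $x\in E_{d+1}$, shows that this equals $T_{a+c}(X)(f)$. The substitution $v_i=\rho x_i/f_i$ shows that it equals $F(f)$ times the right-hand side of (\ref{TARGET}). $\square$

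\section{The quasi Bernoulli distributions of real order}
For a nonempty set $S\subset\{0,\ldots,d\}$, let $\lambda_S$ be the uniform probability on the convex hull of $\{e_i\,;\ i\in S\}$. Let $\Theta_0,\ldots,\Theta_d$ be uniform on the unit sphere of $\mathbb{R}^4$, let $U_0,\ldots,U_d$ be uniform on $(0,1)$, and let $\mathcal{E}_0,\ldots,\mathcal{E}_d$ be exponential with mean one. These variables and $X\sim\D(a_0,\ldots,a_d)$ are all independent.

\head{Theorem 3.1:} Suppose that $c$ is a positive integer or that $c>d$. For $1\leq n=|S|<c+1$ define
\begin{equation}\label{DENS}
h_S(x)=\frac{\Gamma(c)\,[c]_n}{(n-1)!\,\Gamma(c-n+2)}\;\E\left(\Big\|\sum_{i\in S}\sqrt{X_ix_i}\;\Theta_i\Big\|^{2(c-n)}\prod_{i\in S}X_i\right).
\end{equation}
Then
$$\mathcal{B}_c(a_0,\ldots,a_d)=\sum_{1\leq|S|<c+1}h_S\,\lambda_S$$
is a probability on $E_{d+1}$, and $B\sim\mathcal{B}_c(a_0,\ldots,a_d)$ satisfies (\ref{TARGET}).

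\vspace{4mm}\noindent The dimension four comes from the next lemma. Its proof uses the standard device of Gaussian mixtures (see for instance [3]).

\head{Lemma 3.2:} If $g_i>0$ for $i\in S$ and if $s>-1$, then
$$\E\Big\|\sum_{i\in S}\sqrt{g_i\mathcal{E}_i}\;\Theta_i\Big\|^{2s}=\Gamma(s+2)\,\E\Big(\sum_{i\in S}g_iU_i\Big)^s<\infty.$$

\head{Proof:} Let $G$ and $G_i$, $i\in S$, be independent centered Gaussian vectors of $\mathbb{R}^4$ with covariance $\frac12I$, independent of the $U_i$. Then $\|G_i\|^2$ is a gamma variable of shape 2, so $U_i\|G_i\|^2$ is exponential. By rotation invariance $\sqrt{\mathcal{E}_i}\,\Theta_i\sim\sqrt{U_i}\,G_i$. Conditioning on the $U_i$, we get
$$\sum_{i\in S}\sqrt{g_i\mathcal{E}_i}\;\Theta_i\sim\Big(\sum_{i\in S}g_iU_i\Big)^{1/2}G.$$
Since $\E\|G\|^{2s}=\Gamma(s+2)$, the lemma follows. $\square$

\head{Proof of Theorem 3.1.} A smooth function $\varphi$ on $(0,\infty)$ satisfies
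$$\varphi(t+g_i)=\varphi(t)+g_i\,\E\varphi'(t+g_iU_i)\qquad(t,g_i>0).$$
Starting from $\varphi(t)=t^c$ and using this identity for $i=0,\ldots,d$ in turn, we obtain
$$(t+g_0+\cdots+g_d)^c=\sum_{S\subset\{0,\ldots,d\}}[c]_{|S|}\Big(\prod_{i\in S}g_i\Big)\,\E\Big(t+\sum_{i\in S}g_iU_i\Big)^{c-|S|}.$$
If $c>d$, every $S$ satisfies $|S|<c+1$. If $c$ is an integer, the terms with $|S|\geq c+1$ vanish. In both cases, letting $t\downarrow0$ gives
\begin{equation}\label{FACES}
(g_0+\cdots+g_d)^c=\sum_{1\leq|S|<c+1}[c]_{|S|}\Big(\prod_{i\in S}g_i\Big)\,\E\Big(\sum_{i\in S}g_iU_i\Big)^{c-|S|}.
\end{equation}

Now fix $S$ with $1\leq n=|S|<c+1$. Then $[c]_n>0$, so (\ref{DENS}) defines a nonnegative function on $(0,\infty)^S$, homogeneous of degree $c-n$. Writing $v=\rho x$ with $\sum_{i\in S}x_i=1$, we find
$$\int_{(0,\infty)^S}e^{-\<f,v\>}h_S(v)\,dv=\frac{\Gamma(c)}{(n-1)!}\int\frac{h_S(x)}{\<f,x\>^c}\,\lambda_S(dx).$$
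The left-hand side is also $\E\,h_S((\mathcal{E}_i/f_i)_{i\in S})/\prod_{i\in S}f_i$. We compute it by Lemma 3.2, conditionally on $X$, with $g_i=X_i/f_i$ and $s=c-n$. The result is
$$\int\frac{h_S(x)}{\<f,x\>^c}\,\lambda_S(dx)=[c]_n\,\E\left(\Big(\sum_{i\in S}\frac{X_iU_i}{f_i}\Big)^{c-n}\prod_{i\in S}\frac{X_i}{f_i}\right).$$
By (\ref{FACES}), the sum of these quantities over $S$ is the right-hand side of (\ref{TARGET}). Taking $f=(1,\ldots,1)$ shows that the total mass is one. $\square$

\head{Proof of Theorem 1.1.} The condition is sufficient by Theorem 3.1 and Proposition 2.2. Conversely, suppose that (\ref{TARGET}) holds. For $n\leq d+1$, apply $(-1)^n\partial^n/\partial f_0\cdots\partial f_{n-1}$ to both sides at $f=(1,\ldots,1)$. This gives
$$(c)_n\,\E(B_0\cdots B_{n-1})=[c]_n\,\E(X_0\cdots X_{n-1}),$$
so $[c]_n\geq0$. If $c<d$ is not an integer, take $n=\lfloor c\rfloor+2\leq d+1$. Then $[c]_n$ has exactly one negative factor and no zero factor, a contradiction. $\square$

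\head{Comments.} For integer $c$, part 1 of Theorem 2.1 shows that $\mathcal{B}_c$ is the law defined in [8]. Formula (\ref{DENS}) also explains why $\mathcal{B}_c(1,\ldots,1)$ is uniform on each face, as found in Theorem 4.3 of [8]. By homogeneity we may in that case replace $X_i$ by $\mathcal{E}_i$, up to a constant factor. Under the weight $\prod_{i\in S}\mathcal{E}_i$ the vectors $\sqrt{\mathcal{E}_i}\,\Theta_i$ become Gaussian. The law of the sum in (\ref{DENS}) then depends only on $\sum x_i=1$.

\section{A second family of perpetuities}
If $\pi$ is a partition of a finite set into blocks of sizes $b_1,\ldots,b_l$, we write $|\pi|=l$ and $n_\pi=b_1+\cdots+b_l$. The Ewens probability of $\pi$ is
$$p_a(\pi)=\frac{a^{l}}{(a)_{n_\pi}}\prod_{j=1}^l(b_j-1)!,$$
with $p_a(\emptyset)=1$. Let $k$ be a positive even integer. For a partition $\pi$ of $\{1,\ldots,k\}$ define
$$\omega(\pi)=\int_0^1\prod_{j=1}^l\big((1-t)^{b_j}+(-t)^{b_j}\big)\,dt.$$
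A factor with $b_j$ even is positive. A factor with $b_j$ odd has the sign of $1-2t$, and the number of such factors is even because $k$ is even. Therefore $\omega(\pi)>0$.

\head{Theorem 4.1:} Let $\alpha$ have mass $a$ and let $k$ be a positive even integer. Choose a partition $\pi$ of $\{1,\ldots,k\}$ with probability proportional to $\omega(\pi)p_a(\pi)$. Given $\pi$, choose independently $W\sim\D(b_1,\ldots,b_l)$ (with $W_1=1$ if $l=1$) and $\xi_1,\ldots,\xi_l$ with law $\alpha/a$. Then (\ref{PERP}) holds with
$$X\sim\D(\alpha),\qquad Y\sim\beta^*(k,a),\qquad B=\sum_{j=1}^lW_j\delta_{\xi_j}.$$

\head{Proof:} It is enough to evaluate both sides of (\ref{PERP}) on a finite partition of $\Omega$ into sets of positive measure. So we may take $X\sim\D(a_0,\ldots,a_d)$. Write
$$R=T_k(B),\qquad F_j=H^jF,\qquad \sigma_j=\sum_{i=0}^da_if_i^{-j}.$$
Below, the sign $\propto$ means equality up to a positive factor which does not depend on $f$. By (\ref{PROD}), the $T_k$ transform of $B$ given $\pi$ is $\prod_j(\sigma_{b_j}/a)$. Hence
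\begin{equation}\label{RSUM}
R\propto\int_0^1\sum_\pi\prod_{j=1}^{|\pi|}(b_j-1)!\,\sigma_{b_j}\big((1-t)^{b_j}+(-t)^{b_j}\big)\,dt.
\end{equation}
For small $z$ let
$$A(z)=\frac{F(f_0-z,\ldots,f_d-z)}{F(f)}=\sum_{j\geq0}\frac{F_j}{F}\,\frac{z^j}{j!}=\exp\sum_{j\geq1}\frac{\sigma_jz^j}{j}.$$
By the exponential formula, the sum over $\pi$ in (\ref{RSUM}) is the $k$th derivative of $z\mapsto A((1-t)z)A(-tz)$ at $0$. By the Leibniz rule this derivative is
$$F^{-2}\sum_{j=0}^k\binom kj(-t)^j(1-t)^{k-j}F_jF_{k-j}.$$
Since $\int_0^1\binom kjt^j(1-t)^{k-j}dt=1/(k+1)$, we get
$$F^2R\propto\sum_{j=0}^k(-1)^jF_jF_{k-j}.$$
Apply $H$ to both sides. The right-hand side telescopes to $(1+(-1)^k)FF_{k+1}=2FF_{k+1}$. After division by $F$ we have
\begin{equation}\label{TELE}
H(FR)+F_1R\propto F_{k+1}\propto T_{a+k+1}(X).
\end{equation}

Now let $Z=(1-Y)X+YB$, and apply Theorem 2.1 to the two components of (\ref{MIX}). If $Y$ had law $\beta(k,a)$, we would have $T_{a+k}(Z)=FR$ and thus $T_{a+k+1}(Z)=H(FR)/(a+k)$. If $Y$ had law $\beta(k,a+1)$, we would have $T_{a+k+1}(Z)=T_{a+1}(X)R=F_1R/a$. Therefore, for $Y\sim\beta^*(k,a)$,
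$$T_{a+k+1}(Z)=\frac{H(FR)+F_1R}{2a+k}.$$
By (\ref{TELE}), $T_{a+k+1}(Z)$ and $T_{a+k+1}(X)$ are proportional. Both equal one at $(1,\ldots,1)$, so they coincide and $Z\sim X$. $\square$

\head{Comments.} Without the factor $\omega(\pi)$, this construction is that of the quasi Bernoulli process in Theorem 5.1 of [8]. For $k=2$ the values of $\omega$ are $2/3$ for one block and $1/3$ for two blocks. Thus $B=\delta_{\xi_1}$ with probability $2/(a+2)$, and otherwise $B=W_1\delta_{\xi_1}+(1-W_1)\delta_{\xi_2}$ with $W_1$ uniform. The example of Section 1 is the case $d=1$, $a_0=a_1=1/2$.

\section{Admissible weights and random partitions}
In this section and in Lemmas 6.1--6.4, we assume that $Y$ satisfies statement 4 of Theorem 1.2 and that $\Pr(Y=1)<1$. We write $U=1-Y$, and we fix $\delta>0$ such that $\Pr(U>2\delta)>0$.

We regard a partition as a set of blocks, so $\tau\subset\pi$ means that $\tau$ consists of some of the blocks of $\pi$. Since $\E(Y^n)>0$, the equations
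\begin{equation}\label{REC}
p_a(\pi)=\sum_{\tau\subset\pi}\E(Y^{n_\tau}U^{n_\pi-n_\tau})\,q(\tau)\,p_a(\pi\setminus\tau)
\end{equation}
define real numbers $q(\pi)$ by induction on $|\pi|$. They depend on $\pi$ only through its block sizes, and $q(\emptyset)=1$.

Let $\alpha$ have mass $a$ and put $Q=\alpha/a$. For a finite family $f=(f_i)_{i\in I}$ of bounded measurable functions on $\Omega$ and a partition $\pi$ of $I$, define
$$Q_\pi(f)=\prod_{C\in\pi}\int\prod_{i\in C}f_i\,dQ.$$
We write $\<f_i,P\>=\int f_i\,dP$. The classical description of a sample from $X\sim\D(\alpha)$ by the Ewens distribution (see [11], Chapters 2 and 3) gives
\begin{equation}\label{MOMX}
\E\prod_{i\in I}\<f_i,X\>=\sum_\pi p_a(\pi)Q_\pi(f).
\end{equation}

\head{Proposition 5.1:}
\begin{enumerate}
\item For any $\alpha$ of mass $a$, a random probability $B$ satisfies (\ref{PERP}) with $X\sim\D(\alpha)$ if and only if for all families $f$
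\begin{equation}\label{MOMB}
\E\prod_{i\in I}\<f_i,B\>=\sum_\pi q(\pi)Q_\pi(f).
\end{equation}
\item There is an exchangeable random partition $\Pi$ of $\{1,2,\ldots\}$ whose restriction to $\{1,\ldots,n\}$ has law $q$ for every $n$.
\end{enumerate}

\head{Proof:} Bounded random vectors are determined in law by their moments. So (\ref{PERP}) is equivalent to the system
$$\E\prod_{i\in I}\<f_i,X\>=\sum_{J\subset I}\E(Y^{|J|}U^{|I\setminus J|})\;\E\prod_{i\in J}\<f_i,B\>\;\E\prod_{i\in I\setminus J}\<f_i,X\>.$$
This system determines the moments of $B$ by induction on $|I|$. By (\ref{REC}) and (\ref{MOMX}), the right-hand sides of (\ref{MOMB}) solve it. This proves part 1.

For part 2, fix a partition $\pi=\{C_1,\ldots,C_l\}$ of $\{1,\ldots,n\}$. Take $\Omega=\{0,\ldots,d\}$ with $d\geq l$, and $\alpha=\sum a_i\delta_i$ as in statement 4 of Theorem 1.2. Label the points so that $a_1\leq\cdots\leq a_d\leq a_0$. Then $a_l/a\leq1/(d+2-l)$. Let $f_i=\one_{\{j\}}$ for $i\in C_j$. We have $Q_\pi(f)>0$, and $Q_{\pi'}(f)=0$ unless $\pi'$ refines $\pi$. If $\pi'$ is a strict refinement, then $Q_{\pi'}(f)\leq(a_l/a)Q_\pi(f)$. Dividing (\ref{MOMB}) by $Q_\pi(f)$ and letting $d\to\infty$, we get $q(\pi)\geq0$.

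Next, adjoin the function $f_{n+1}=1$ to the family. This does not change the left-hand side of (\ref{MOMB}). The same limit then shows that $q(\pi)$ is the sum of $q$ over the partitions of $\{1,\ldots,n+1\}$ whose restriction is $\pi$. Thus $q$ defines a consistent sequence of probabilities, and Kolmogorov's theorem gives $\Pi$. $\square$

\head{Proposition 5.2:} The number $N$ of blocks of $\Pi$ is almost surely finite.

\head{Proof:} Let $s_n$ be the probability that $n+1$ is a singleton in the restriction of $\Pi$ to $\{1,\ldots,n+1\}$. Then $\E(N)=\sum_{n\geq0}s_n$, and $(s_n)$ is nonincreasing by exchangeability.

Equation (\ref{REC}) has the following meaning. Given $Y$, color each point of a finite set independently, red with probability $Y$ and blue with probability $U$. Partition the red points according to $q$ and, independently, the blue points according to $p_a$. Then the resulting partition has law $p_a$.

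Let $r\geq2$. Under $p_a$, the last $r$ of $n+r$ points are all singletons with probability $a^r/(a+n)_r$. We bound this from below by keeping only the cases where exactly one of these $r$ points is red. Let $j$ be the number of red points among the first $n$. Since $s_j\geq s_n$, we get
\begin{equation}\label{SING}
\frac{a^r}{(a+n)_r}\geq r\,a^{r-1}s_n\,\E\left(Y\sum_{j=0}^n\binom njY^j\frac{U^{n-j+r-1}}{(a+n-j)_{r-1}}\right).
\end{equation}
For $U>0$ the beta integral gives
$$\frac{U^{n-j+r-1}}{(a+n-j)_{r-1}}=\frac1{(r-2)!}\int_0^U\Big(1-\frac vU\Big)^{a-1}(U-v)^{n-j}v^{r-2}\,dv.$$
Also $\sum_j\binom njY^j(U-v)^{n-j}=(1-v)^n$. So the expectation in (\ref{SING}) equals $\kappa/(n+1)_{r-1}$, where
$$\kappa=\E\big(Y(1-V/U)^{a-1}\one_{V<U}\big)$$
and $V\sim\beta(r-1,n+1)$ is independent of $Y$. Since $(a+n)_r\geq n\,(n+1)_{r-1}$, inequality (\ref{SING}) implies $a\geq rn\kappa s_n$.

Take $r=\lfloor\delta n\rfloor$ and let $n\to\infty$. Then $V\to\delta/(1+\delta)$ in probability, so $\Pr(V<\delta)\to1$ and
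$$\liminf\kappa\geq\min(1,2^{1-a})\,\E(Y\one_{U>2\delta})>0.$$
Therefore $s_n=O(n^{-2})$ and $\E(N)<\infty$. $\square$

\vspace{4mm}\noindent By Kingman's representation ([11], Chapter 2), an exchangeable partition with a finite number $N$ of blocks is generated by independent sampling from random frequencies $W_1\geq\cdots\geq W_N>0$ with sum one. For $\pi$ with block sizes $b_1,\ldots,b_l$, this means that
$$q(\pi)=\E(W^\pi),\qquad\textrm{where}\quad W^\pi=\sum_{t_1,\ldots,t_l\ \mathrm{distinct}}W_{t_1}^{b_1}\cdots W_{t_l}^{b_l}\in[0,1]$$
and $W^\emptyset=1$. Let $\xi_1,\xi_2,\ldots$ be independent with law $Q$, and independent of $W$. Then $B=\sum_{t=1}^NW_t\delta_{\xi_t}$ satisfies
\begin{equation}\label{MOMW}
\E\Big(\prod_{i\in I}\<f_i,B\>\,\Big|\,W\Big)=\sum_\pi W^\pi Q_\pi(f).
\end{equation}
By Proposition 5.1, this $B$ solves (\ref{PERP}) for \emph{every} $\alpha$ of mass $a$. We use this freedom to turn $a$ into a variable $\theta$. Define
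$$M(\theta)=\E(U^{\theta-a}),\qquad\Psi(\theta)=\E\big((\theta/a)^N\big),\qquad\Psi_\pi(\theta)=\E\big((\theta/a)^NW^\pi\big).$$

\head{Proposition 5.3:} We have $U>0$ almost surely. The functions $\Psi$ and $\Psi_\pi$ are entire. For $\Re\theta>0$ the expectation $M(\theta)$ converges and $M(\theta)\Psi(\theta)=1$. For all $\theta>0$ and all $\pi$,
\begin{equation}\label{TILT}
p_\theta(\pi)=\sum_{\tau\subset\pi}\E(Y^{n_\tau}U^{\theta-a+n_\pi-n_\tau})\,\Psi_\tau(\theta)\,p_\theta(\pi\setminus\tau).
\end{equation}

\head{Proof:} First let $0<\theta<a$. Take $\Omega=[0,1]\cup\{*\}$ and $\alpha=\theta\ell+(a-\theta)\delta_*$, where $\ell$ is the Lebesgue measure on $[0,1]$. We can write $X=(1-Z)X^\circ+Z\delta_*$, where $Z\sim\beta(a-\theta,\theta)$ and $X^\circ\sim\D(\theta\ell)$ are independent. Put $Z'=B(\{*\})$ and $\varphi(P)=\prod_{i\in I}\<f_i,P\>$. For $0<\epsilon<1$, equation (\ref{PERP}) gives
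\begin{equation}\label{BALL}
\frac{\E\big(\varphi(X)\one_{Z\leq\epsilon}\big)}{\Pr(Z\leq\epsilon)}=\frac{\E\big(\varphi(UX+YB)\one_{UZ+YZ'\leq\epsilon}\big)}{\Pr(Z\leq\epsilon)}.
\end{equation}
The function $x^{\theta-a}\Pr(Z\leq x)$ is bounded on $(0,\infty)$, is bounded away from zero on $(0,1)$, and has a limit at $0$. Hence the ratio
$$\frac{\Pr(UZ+YZ'\leq\epsilon\mid Y,B)}{\Pr(Z\leq\epsilon)}$$
is at most a constant times $U^{\theta-a}\in(0,\infty]$. As $\epsilon\to0$, it tends to $U^{\theta-a}$ on $\{Z'=0\}$ and to $0$ on $\{Z'>0\}$.

Now $\Pr(Z'=0\mid W)=(\theta/a)^N$. Fatou's lemma applied to (\ref{BALL}) with $\varphi=1$ therefore gives $M(\theta)\Psi(\theta)\leq1$. By Proposition 5.2 we have $\Psi(\theta)>0$. So $M(\theta)<\infty$, and in particular $U>0$ almost surely.

Replacing $X$ by $X^\circ$ inside $\varphi$ changes each side of (\ref{BALL}) by $O(\epsilon)$, since $Z\leq\epsilon$ on the left and $UZ\leq\epsilon$ on the right. Dominated convergence now yields
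$$\E\varphi(X^\circ)=\E\big(U^{\theta-a}\one_{Z'=0}\,\varphi(UX^\circ+YB)\big).$$
Given $W$ and $Z'=0$, the points $\xi_1,\ldots,\xi_N$ are independent with law $\ell$. So we can expand both sides by (\ref{MOMX}) and (\ref{MOMW}), with $Q=\ell$. The coefficients of $Q_\pi(f)$ are the two sides of (\ref{TILT}). They must be equal: take for the $f_i$ indicators of short disjoint intervals, as in the proof of Proposition 5.1. This proves (\ref{TILT}) for $0<\theta<a$. The case $\pi=\emptyset$ is $M(\theta)\Psi(\theta)=1$.

The function $M$ is holomorphic for $\Re\theta>0$ and positive on $(0,\infty)$. The power series $\Psi$ has nonnegative coefficients and radius of convergence $\rho\geq a$. By Pringsheim's theorem [14], such a series is singular at $\rho$ if $\rho<\infty$. But $1/M$ would continue it analytically at that point. Hence $\Psi$ is entire. So is $\Psi_\pi$, whose coefficients are nonnegative and not larger than those of $\Psi$. The two identities extend by analytic continuation. $\square$

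\section{The generating function of the number of atoms}
From now on $M=1/\Psi$ is considered as a meromorphic function on $\mathbb{C}$. When $\pi$ is a single block of size $j$, we write $\Psi_j$ for $\Psi_\pi$. For this $\pi$, equation (\ref{TILT}) extends to the following identity between meromorphic functions:
\begin{equation}\label{ONE}
\Psi_j(\theta)\sum_{i=0}^j(-1)^i\binom jiM(\theta+i)=\frac{(j-1)!}{(\theta+1)_{j-1}}\left(1-\frac{\Psi(\theta)}{\Psi(\theta+j)}\right).
\end{equation}
We use it first to locate the zeros of $\Psi$.

\head{Lemma 6.1:} There exist $C>0$, $\lambda\geq0$ and a set $\Lambda$ of positive integers with $\sum_{n\in\Lambda}1/n<\infty$ such that
\begin{equation}\label{HAD}
\Psi(\theta)=C\,\theta\,e^{\lambda\theta}\prod_{n\in\Lambda}\Big(1+\frac\theta n\Big).
\end{equation}

\head{Proof:} We have $\Psi(0)=0$. Taking $j=2$ and $\theta\downarrow0$ in (\ref{ONE}), we get $\Psi_2(\theta)/\Psi(\theta)\to1$. This limit is $\E(\sum_tW_t^2\mid N=n_0)$, where $n_0$ is the least integer with $\Pr(N=n_0)>0$. Hence $n_0=1$, and $0$ is a simple zero of $\Psi$. Moreover, dominated convergence gives for every complex $z\neq0$
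$$\lim_{j\to\infty}\Psi_j(z)=\Pr(N=1)\,z/a\neq0.$$

We claim that $M$ is holomorphic at $z$ if $z\notin\{0,-1,-2,\ldots\}$, and has at most a simple pole at $z$ otherwise. This is known for $\Re z>0$ and for $z=0$. By induction it is enough to prove it at a point $z\neq0$, assuming it at $z+1,z+2,\ldots$ Choose $j$ so large that $\Psi_j(z)\neq0$ and $\Re z+j>0$. Then $\Psi(z+j)\neq0$. So the sum in (\ref{ONE}) has at most a simple pole at $z$, and none unless $z$ is a negative integer. By assumption the same is true of its terms with $i\geq1$. It is therefore true of the term $i=0$, which proves the claim. Thus the zeros of $\Psi$ are simple, and they are $0$ and the points $-n$ for $n$ in a set $\Lambda$ of positive integers.

For $|\theta|\geq a$ we have
$$|\Psi(\theta)|\leq\Psi(|\theta|)=1/M(|\theta|)\leq\delta^{a-|\theta|}/\Pr(U>\delta).$$
So $\Psi$ has order at most one, and Hadamard's factorization theorem [14] gives
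$$\Psi(\theta)=C\theta e^{\lambda'\theta}\prod_{n\in\Lambda}\Big(1+\frac\theta n\Big)e^{-\theta/n}$$
with $C>0$ and $\lambda'$ real. Since $\Psi$ increases on $(0,\infty)$, for $\theta>0$
$$0\leq\frac{\Psi'(\theta)}{\Psi(\theta)}=\frac1\theta+\lambda'-\sum_{n\in\Lambda}\Big(\frac1n-\frac1{n+\theta}\Big).$$
Letting $\theta\to\infty$ gives $\sum_{n\in\Lambda}1/n\leq\lambda'$. We take $\lambda=\lambda'-\sum_{n\in\Lambda}1/n$. $\square$

\vspace{4mm}\noindent Put $u_0=e^{-\lambda}$. For a nonempty partition $\tau$ with block sizes $b_i$, define
$$\Phi_\tau(\theta)=\frac{(n_\tau-1)!}{\prod_i(b_i-1)!}\;\theta^{-|\tau|}\,\Psi_\tau(\theta).$$
Since $W^\tau=0$ when $N<|\tau|$, this is an entire function with nonnegative coefficients. We write $\Phi_j$ when $\tau$ is a single block of size $j$.

\head{Lemma 6.2:} The variable $U$ has a density $u^{a-1}g(u)$, where $g$ is bounded, is continuous and positive on $[0,u_0)$, and vanishes on $[u_0,1]$. With $w(u)=(1-u)g(u)$ we have, for all $\theta>0$ and all $\pi$,
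\begin{equation}\label{SCALE}
1-\frac{\Psi(\theta)}{\Psi(\theta+n_\pi)}=\sum_{\emptyset\neq\tau\subset\pi}\Phi_\tau(\theta)\int_0^1w(u)\,\beta(\theta+n_\pi-n_\tau,n_\tau)(du).
\end{equation}

\head{Proof:} For $z\geq0$, formula (\ref{HAD}) and $\Psi(a)=1$ give
$$\E(U^z)=\frac{\Psi(a)}{\Psi(a+z)}=\frac a{a+z}\,e^{-\lambda z}\prod_{n\in\Lambda}\frac{a+n}{a+n+z}.$$
So $U$ is distributed as the product of a $\beta(a,1)$ variable and of the independent variable
$$U'=u_0\exp\Big(-\sum_{n\in\Lambda}\frac{\mathcal{E}_n}{a+n}\Big),$$
where the $\mathcal{E}_n$ are independent exponentials with mean one. Hence we can take $g(u)=a\,\E((U')^{-a}\one_{U'>u})$. Now $\E((U')^{-a})=u_0^{-a}\prod_{n\in\Lambda}(1+a/n)$ is finite, $U'$ has no atom below $u_0$, and its essential supremum is $u_0$. The properties of $g$ follow.

For $\tau\neq\emptyset$, with $n=n_\pi$ and $i=n_\tau$, we have
$$\E(Y^{i}U^{\theta-a+n-i})=\frac{(i-1)!\,(\theta)_{n-i}}{(\theta)_n}\int_0^1w(u)\,\beta(\theta+n-i,i)(du).$$
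Inserting this in (\ref{TILT}) and dividing by $p_\theta(\pi)$ gives (\ref{SCALE}). $\square$

\head{Lemma 6.3:} $\Psi$ is a polynomial.

\head{Proof:} We use Fabry's gap theorem ([12], Chapter 11): if $n_1<n_2<\cdots$ satisfy $n_i/i\to\infty$, and if $\sum c_iu^{n_i}$ has radius of convergence $\rho\in(0,\infty)$, then every point of the circle $|u|=\rho$ is singular for this series.

Suppose that $\Lambda$ is infinite, and let $s>0$. By (\ref{HAD}), for every finite $\Lambda'\subset\Lambda$
$$\limsup_{j\to\infty}\frac{\Psi(js)}{\Psi(js+j)}\leq\lim_{j\to\infty}\prod_{n\in\Lambda'}\frac{n+js}{n+js+j}=\Big(\frac s{1+s}\Big)^{|\Lambda'|}.$$
So the left-hand side is zero. Apply (\ref{SCALE}) to one block of size $j$, with $\theta=js$. Since $\beta(js,j)$ converges to the Dirac mass at $s/(1+s)$, we get
$$\lim_{j\to\infty}\Phi_j(js)=\frac1{w(s/(1+s))}\qquad\textrm{for}\quad0<s<s_0=\frac{u_0}{1-u_0}\leq\infty.$$
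The functions $s\mapsto\Phi_j(js)$ have nonnegative coefficients. They are therefore uniformly bounded on compact subsets of the disc $|s|<s_0$. By Vitali's theorem they converge there to a holomorphic function $G$, and $G(0)=1/g(0)\neq0$. Consequently $g$ coincides on $[0,u_0)$ with
$$\tilde g(u)=\frac1{(1-u)\,G(u/(1-u))}.$$
The function $\tilde g$ is holomorphic at $0$. It is meromorphic on the open set $\{u\neq1\,;\ |u/(1-u)|<s_0\}$, which contains every point of the closed disc $|u|\leq u_0$ except $u_0$.

Let $\sum g_nu^n$ be the Taylor series of $\tilde g$ at $0$, and let $\rho>0$ be its radius of convergence. For small $\eta>0$,
$$M(\theta)=\int_0^1u^{\theta-1}g(u)\,du=\sum_{n\geq0}\frac{g_n\eta^{\theta+n}}{\theta+n}+\int_\eta^1u^{\theta-1}g(u)\,du,$$
and the last integral is entire in $\theta$. So $g_n$ is the residue of $M$ at $-n$. Thus $g_n=1/\Psi'(-n)$ for $n\in\Lambda$, and $g_n=0$ for all other $n\geq1$.

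Put $P(\theta)=e^{-\lambda\theta}\Psi(\theta)$. Since $\sum_{n\in\Lambda}1/n<\infty$, we have $|P(\theta)|\leq e^{o(|\theta|)}$. By Cauchy's inequality the same bound holds for $P'$. For $n\in\Lambda$ this gives
$$|g_n|=e^{\lambda n}/|P'(-n)|\geq e^{\lambda n-o(n)},$$
so $\rho\leq u_0$. If $n_1<n_2<\cdots$ are the elements of $\Lambda$, the convergence of $\sum1/n_i$ implies $n_i/i\to\infty$. By Fabry's theorem, every point of the circle $|u|=\rho$ is singular. This is impossible because $\tilde g$ is meromorphic near $-\rho$. Hence $\Lambda$ is finite, and $P$ is a polynomial of some degree $k\geq1$.

Suppose now that $\lambda>0$, that is $u_0<1$. The sum in (\ref{ONE}) is $e^{-\lambda\theta}$ times the rational function
$$\sum_{i=0}^j\binom ji\frac{(-u_0)^i}{P(\theta+i)},$$
which is asymptotic to $(1-u_0)^j/P(\theta)$ at infinity. The right-hand side of (\ref{ONE}) is rational and is $O(|\theta|^{1-j})$. So the entire function $e^{-\lambda\theta}\Psi_j(\theta)$ is rational and is $O(|\theta|^{k+1-j})$. For $j=k+2$ it must vanish identically, although $\Psi_j(a)>0$. Hence $\lambda=0$. $\square$

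\head{Lemma 6.4:} Let $k$ be the degree of $\Psi$. Then either $Y\sim\beta(k,a)$, or $k$ is even and $Y\sim\beta^*(k,a)$.

\head{Proof:} The function $M(\theta)=\int_0^1u^{\theta-1}g(u)du$ is a linear combination of the fractions $1/(\theta+n)$, $n\in\Lambda\cup\{0\}$. So $g$ is a polynomial on $[0,1)$. This polynomial vanishes at $1$ exactly to the order $k-1$, since $\theta^kM(\theta)$ has a finite nonzero limit at infinity. Thus
$$w(u)=(1-u)^kv(u),$$
where $v$ is a real polynomial with $v(0)v(1)\neq0$. The density of $Y$ is $y^{k-1}(1-y)^{a-1}v(1-y)$. We must show that $v$ is constant, or that $k$ is even and $v$ is proportional to $1+u$.

Since $N\leq k$, every $\Phi_\tau$ is a polynomial of degree less than $k$. A pointwise limit on $(0,\infty)$ of such polynomials is again a polynomial. Let $x$ and $y$ be positive integers and let $s>0$. Apply (\ref{SCALE}) to one block of size $jx$, with $\theta=js$. We get
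$$\lim_{j\to\infty}x^k\,\Phi_{jx}(js)=R_x(s),\qquad\textrm{where}\quad R_x(s)=\frac{(s+x)^k-s^k}{v(s/(s+x))}.$$
So $R_x$ is a polynomial. In the variable $u=s/(s+x)$ it equals $x^k(1-u)^{-k}(1-u^k)/v(u)$, which can therefore have no pole in $\mathbb{C}\setminus\{1\}$. Hence each root $\zeta$ of $v$ is simple and satisfies $\zeta^k=1$, $\zeta\neq1$.

Next apply (\ref{SCALE}) to a partition $\pi_j$ with two blocks of sizes $jx$ and $jy$, again with $\theta=js$. Put $L=s+x+y$. As $j\to\infty$, we find that $(x+y)^k\Phi_{\pi_j}(js)$ converges to a polynomial $R_{x,y}(s)$ which satisfies
\begin{equation}\label{TWO}
R_{x,y}(s)\,v\Big(\frac sL\Big)+R_x(s)\,v\Big(\frac{s+y}L\Big)+R_y(s)\,v\Big(\frac{s+x}L\Big)=L^k-s^k.
\end{equation}
This is an identity between rational functions of $s$. Let $\zeta$ be a root of $v$, and take $s=\zeta(x+y)/(1-\zeta)$. Then $L\neq0$ and $s=\zeta L$, so the first term and the right-hand side of (\ref{TWO}) vanish. Put
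$$z=\frac{s+x}L=\zeta+(1-\zeta)\frac x{x+y},\qquad z'=\frac{s+y}L=1+\zeta-z.$$
For all but finitely many values of $x/(x+y)$ we can divide (\ref{TWO}) by $L^kv(z)v(z')$, and we obtain
\begin{equation}\label{ODD}
\phi(z)+\phi(1+\zeta-z)=0,\qquad\textrm{where}\quad\phi(z)=\frac{z^k-1}{v(z)\,v(\zeta/z)}.
\end{equation}
Since (\ref{ODD}) holds for infinitely many $z$, it holds identically.

Let $m$ be the degree of $v$. The function $\phi$ has a zero of order $m$ at $0$, and hence by (\ref{ODD}) also at $1+\zeta$. But the zeros of $\phi$ in $\mathbb{C}\setminus\{0\}$ are simple. If $m\geq2$, every root $\zeta$ of $v$ must therefore equal $-1$. This is impossible since these roots are simple. So $m\leq1$. If $m=1$, the root of $v$ is a real $k$th root of unity other than $1$. Then it is $-1$ and $k$ is even. $\square$

\head{Proof of Theorem 1.2.} For $1\Rightarrow2$, take $B\sim\D(\alpha)$ if $Y=1$. If $Y\sim\beta(k,a)$, take the quasi Bernoulli process of [8] (Theorems 4.1 and 5.1 there). If $Y\sim\beta^*(k,a)$, use Theorem 4.1 above. The implication $2\Rightarrow3$ is trivial. For $3\Rightarrow4$, evaluate (\ref{PERP}) on a partition of $\Omega$ into $d+1$ sets of positive measure. Finally, $4\Rightarrow1$ follows from Lemma 6.4. $\square$

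\head{Comments.} For one fixed $\D(a_0,\ldots,a_d)$ we have not determined all the admissible laws, nor all the admissible $\beta(c,b)$ with $b\neq a$. A short list like that of Theorem 1.2 is not possible there, as the following example shows. Let $\mu=\D(1,\ldots,1)$ and let $Y'\in(0,1]$ be arbitrary. Denote by $K\nu$ the law of $(1-Y')X+Y'B$ for independent $X\sim\mu$, $Y'$ and $B\sim\nu$, and extend $K$ linearly. Since $\max(Y',1-Y')\geq1/2$, we have $K\mu\leq2^d\mu$. So for $0<\epsilon\leq2^{-d}$
$$\nu=(1+\epsilon)\sum_{n\geq0}(\epsilon K)^{2n}(\mu-\epsilon K\mu)$$
is a probability, and $\nu+\epsilon K\nu=(1+\epsilon)\mu$. Hence every $Y$ with $\Pr(Y=1)\geq2^d/(2^d+1)$ is admissible for $\mu$.

\section{Markov chains and stick breaking}
We close with the usual consequence of a perpetuity equation. Let $(Y_n,B(n))_{n\geq1}$ be independent copies of a pair $(Y,B)$ for which (\ref{PERP}) holds with a Dirichlet vector or process $X$. Consider the Markov chain
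$$X(n)=(1-Y_n)X(n-1)+Y_nB(n).$$
Two copies of the chain driven by the same pairs are within $\prod_{j\leq n}(1-Y_j)$ of each other in total variation, and this product tends to zero almost surely. So the law of $X$ is the only stationary distribution. Iterating (\ref{PERP}) gives
\begin{equation}\label{STICK}
X\sim\sum_{n=1}^\infty\Big(\prod_{j=1}^{n-1}(1-Y_j)\Big)Y_nB(n).
\end{equation}
Conversely, (\ref{STICK}) implies (\ref{PERP}) by splitting off the first term.

For $Y\sim\beta(1,a)$ these are the chain of Feigin and Tweedie [6] and the series of Sethuraman [13]. For $Y\sim\beta(k,a)$ the chain is studied in [4]. Theorem 1.1 shows that on $E_{d+1}$ the parameter $k$ can also take every real value above $d$, and no other non-integer value. For a Dirichlet process with infinite support, Theorem 1.2 lists all the representations (\ref{STICK}) in which $(Y_n)$ and $(B(n))$ are independent i.i.d.\ sequences. Indeed, by Proposition 5.1 the law of $Y$ determines the law of $B$. In the first new representation, $(1-Y_n)^2\sim\beta(a/2,2)$. Each piece of the stick is kept whole with probability $2/(a+2)$, and is otherwise cut in two at a uniform point.

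\section{References}
\noindent[1] \textsc{Gergely Ambrus, P\'eter Kevei and Viktor V\'igh} (2012) `The diminishing segment process.' \textit{Statist. Probab. Letters} \textbf{82} 191--195.

\vspace{4mm}\noindent[2] \textsc{Bille C. Carlson} (1977) \textit{Special Functions of Applied Mathematics.} Academic Press, New York.

\vspace{4mm}\noindent[3] \textsc{Alexandros Eskenazis, Piotr Nayar and Tomasz Tkocz} (2018) `Gaussian mixtures: entropy and geometric inequalities.' \textit{Ann. Probab.} \textbf{46} 2908--2945.

\vspace{4mm}\noindent[4] \textsc{Stefano Favaro, Alessandra Guglielmi and Stephen G. Walker} (2012) `A class of measure-valued Markov chains and Bayesian nonparametrics.' \textit{Bernoulli} \textbf{18} 1002--1030.

\vspace{4mm}\noindent[5] \textsc{Stefano Favaro and Stephen G. Walker} (2008) `A generalized constructive definition for the Dirichlet process.' \textit{Statist. Probab. Letters} \textbf{78} 2836--2838.

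\vspace{4mm}\noindent[6] \textsc{Paul D. Feigin and Richard L. Tweedie} (1989) `Linear functionals and Markov chains associated with Dirichlet processes.' \textit{Math. Proc. Cambridge Philos. Soc.} \textbf{105} 579--585.

\vspace{4mm}\noindent[7] \textsc{Alexander Gnedin and Jim Pitman} (2005) `Regenerative partition structures.' \textit{Electron. J. Combin.} \textbf{11}(2) R12.

\vspace{4mm}\noindent[8] \textsc{Pawe{\l} Hitczenko and G\'erard Letac} (2012) `Perpetuity property of the Dirichlet distribution.' arXiv:1204.2315. Published as `Dirichlet and quasi-Bernoulli laws for perpetuities', \textit{J. Appl. Probab.} \textbf{51} (2014) 400--416. Theorem numbers refer to the 2012 preprint.

\vspace{4mm}\noindent[9] \textsc{G\"unter Last} (2018) `An integral characterization of the Dirichlet process.' arXiv:1803.11465.

\vspace{4mm}\noindent[10] \textsc{Shaun McKinlay} (2015) `On beta distributed limits of iterated linear random functions.' arXiv:1508.00600.

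\vspace{4mm}\noindent[11] \textsc{Jim Pitman} (2006) \textit{Combinatorial Stochastic Processes.} Lecture Notes in Math. 1875, Springer, Berlin.

\vspace{4mm}\noindent[12] \textsc{Reinhold Remmert} (1998) \textit{Classical Topics in Complex Function Theory.} Springer, New York.

\vspace{4mm}\noindent[13] \textsc{Jayaram Sethuraman} (1994) `A constructive definition of Dirichlet priors.' \textit{Statist. Sinica} \textbf{4} 639--650.

\vspace{4mm}\noindent[14] \textsc{Edward C. Titchmarsh} (1939) \textit{The Theory of Functions.} Second edition, Oxford University Press.

\end{document}
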